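# A coset-type construction for the quantum toroidal algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We tensor a highest weight module of $U_q(\widehat{\mathfrak{sl}}_N)$ with $l$ modules of level one and $l$ free bosons, and construct on the result a commuting action of the quantum toroidal $\mathfrak{gl}_l$ algebra. If the first factor is integrable or a generic Verma module, the multiplicity spaces are irreducible and the toroidal algebra gives the whole commutant. We assume only that $q$ is not a root of unity. The case $N=2$, $l=1$ contains the coset theorem of Jimbo and Shiraishi for the deformed Virasoro algebra.

## 1. Introduction

The deformed Virasoro algebra (DVA) of [SKAO] has one generating current, subject to

$$f\Big(\frac wz\Big)T(z)T(w)-f\Big(\frac zw\Big)T(w)T(z)=\frac{(x^{r-1}-x^{1-r})(x^r-x^{-r})}{x-x^{-1}}\Big(\delta\Big(\frac{w}{x^2z}\Big)-\delta\Big(\frac{x^2w}{z}\Big)\Big),\tag{1.1}$$

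$$f(y)=\frac{(x^{2r}y;x^4)_\infty(x^{2-2r}y;x^4)_\infty}{(1-y)(x^{2r+2}y;x^4)_\infty(x^{4-2r}y;x^4)_\infty},\qquad \delta(y)=\sum_{n\in\mathbb Z}y^n .$$

Let $V(\lambda)$ be an integrable $U_q(\widehat{\mathfrak{sl}}_2)$-module of level $k$. Jimbo and Shiraishi [JS] proved that the DVA with $x=-q$, $r=k+3$ acts on the multiplicity spaces of $V(\lambda)\otimes V(\Lambda_i)$. Their theorem requires the second factor to have level one, and does not decide whether the action is irreducible.

For a second factor of level $l$ there is an expected answer. The conformal algebra

$$\mathrm{Heis}\times\widehat{\mathfrak{sl}}(l)_N\times\frac{\widehat{\mathfrak{sl}}(N)_k\times\widehat{\mathfrak{sl}}(N)_l}{\widehat{\mathfrak{sl}}(N)_{k+l}}\tag{1.2}$$

is conjectured to be a limit of the quantum toroidal $\mathfrak{gl}_l$ algebra $\mathcal E_l$ [BBFLT]. Feigin, Jimbo, Miwa and Mukhin [FJMM, §1.2] proposed to describe $q$-deformed cosets, in the level–rank dual form, by toroidal algebras. They expected that the whole commutant arises in this way. When the level $k$ factor is absent, commuting actions of two quantum affine algebras were constructed in [TU] and [FJM]. We know of no such construction for general $k$ and $l$.

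Let $F=\bigoplus_{m\in\mathbb Z}V(\Lambda_m)$ be the sum of level one modules, and let $\mathcal B$ be the Fock space of $l$ bosons. For all $N\ge2$ and $l\ge1$ we prove the following.

* For every highest weight module $M$, the algebra $\mathcal E_l$ acts on $\mathcal B\otimes M\otimes F^{\otimes l}$ and commutes with $U_q(\widehat{\mathfrak{sl}}_N)$ (Theorem 3.2).
* If $M$ is integrable or a generic Verma module, the multiplicity spaces are irreducible, and those of a given charge are pairwise inequivalent (Theorem 3.3). They decompose as (1.2) predicts.

For $l=1$ we exclude the critical levels and take $\mathcal E_1$ in the Ding–Iohara form, without the cubic relation. This suffices for (1.1). Irreducibility for other $M$, for instance at fractional admissible levels, is not treated.

The construction starts from the operator $F\otimes F\to F\otimes V_z\otimes F\to F\otimes F$ of [JMO], on which [JS] is also based. We arrange the $l$ copies of $F$ around $M$ and conjugate this operator by the braid that rotates them. This gives one current for each node of the cyclic Dynkin diagram. Obtaining the affine node by a rotation is an idea of Varagnolo and Vasserot [VV]. Irreducibility is then reduced to the irreducibility of the two-point $q$-KZ equation over the field of rational functions.

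## 2. Vertex operators for $U_q(\widehat{\mathfrak{sl}}_N)$

### 2.1 Notation

Fix $q\in\mathbb C^\times$, not a root of unity, and a value of $\log q$. Put
$$x=-q,\qquad \xi=x^N,\qquad \eta=q\xi,\qquad [n]=\frac{x^n-x^{-n}}{x-x^{-1}}.$$

Weights lie in the space with basis $\varepsilon_1,\dots,\varepsilon_N,\delta,\Lambda_0$. For $a,m\in\mathbb Z$ set
$$\varepsilon_{a+N}=\varepsilon_a-\delta,\qquad \alpha_a=\varepsilon_a-\varepsilon_{a+1},\qquad \Lambda_m=\Lambda_{m-1}+\varepsilon_m.$$
The nonzero inner products of basis vectors are
$$(\varepsilon_a,\varepsilon_b)=1+\delta_{ab},\qquad(\varepsilon_a,\Lambda_0)=-\tfrac12,\qquad(\delta,\Lambda_0)=1.$$
Let $(\rho,\varepsilon_a)=\frac12-a$ for $a\in\mathbb Z$, let $(\rho,\Lambda_0)=0$, and put $C(\mu)=(\mu,\mu+2\rho)$. These choices give $C(\Lambda_m)=0$ for all $m$. The *level* of $\mu$ is $(\mu,\delta)$. Its *charge* is the sum of its $\varepsilon$-coordinates.

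Let $U$ be the quantum affine algebra generated by $e_i,f_i,t_i^{\pm1}$ $(i\in\mathbb Z/N)$, with
$$\Delta e_i=e_i\otimes1+t_i\otimes e_i,\qquad \Delta f_i=f_i\otimes t_i^{-1}+1\otimes f_i.$$
A weight $\lambda$ is *dominant* if all $(\lambda,\alpha_i)\in\mathbb Z_{\ge0}$. It is *generic* if $q^{2(\lambda,\alpha)}\notin q^{2\mathbb Z}$ for every $\alpha\neq0$ in the root lattice. In either case we call it *good*. The irreducible module $V(\lambda)$ has the Weyl–Kac character in the first case [T], and is a Verma module in the second.

For good $\lambda$, the usual Casimir argument shows that $X=V(\lambda)\otimes F^{\otimes j}$ is completely reducible:
$$X=\bigoplus_{\mu\bmod\delta}V(\mu)\otimes\Omega_\mu(X).$$
Here $\Omega_\mu(X)$ is the graded space of highest weight vectors with weights in $\mu+\mathbb Z\delta$.

The level zero modules $V^\pm$ have bases $v_a^\pm$ $(a\in\mathbb Z)$ of weights $\pm\varepsilon_a$. The nonzero actions are, for $a\equiv i$,
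$$f_iv^+_a=v^+_{a+1},\quad e_iv^+_{a+1}=v^+_a,\quad f_iv^-_{a+1}=v^-_a,\quad e_iv^-_a=v^-_{a+1}.$$
Setting $zv_a^\pm=v^\pm_{a\mp N}$, we regard them as evaluation modules $V_z^\pm$. The letters $s,s'$ denote signs. All our conventions are invariant under
$$i\mapsto-i,\quad\varepsilon_a\mapsto-\varepsilon_{1-a},\quad\Lambda_m\mapsto\Lambda_{-m},\quad v^\pm_a\mapsto v^\mp_{1-a},$$
so we often treat only one sign.

The formal vector $\sum_a x^av_a^+\otimes v_a^-$ and the form $v_a^+\otimes v_b^-\mapsto x^a\delta_{ab}$ are invariant. Writing $y=z_2/z_1$, we see that $V^s_{z_1}\otimes V^{-s}_{z_2}$ has an invariant vector at $y=\xi^{-1}$ and an invariant form at $y=\xi$.

Let $\Theta=1-(q-q^{-1})\sum f_i\otimes e_i+\cdots$ be the quasi-$R$-matrix [L, T]. It satisfies $\Delta(e_i)\Theta=\Theta(e_i\otimes1+t_i^{-1}\otimes e_i)$. The braiding is
$$\sigma_{X,Y}=\Theta\, q^{-(\mathrm{wt},\mathrm{wt})}\circ\mathrm{flip}:X\otimes Y\to Y\otimes X.$$
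The Casimir operator $\theta$ acts as $q^{C(\mu)}$ on a module of highest weight $\mu$, and
$$\sigma_{Y,X}\sigma_{X,Y}=\theta_{X\otimes Y}^{-1}(\theta_X\otimes\theta_Y),\qquad\theta_F=1.\tag{2.1}$$

### 2.2 The $q$-KZ equation

We consider intertwiners between irreducible highest weight modules tensored with copies of $V^\pm_z$. They are formal series in the spectral parameters. A series is *regular* if its matrix elements are Laurent polynomials.

The *leading term* of an intertwiner is its matrix element between the highest weight vectors. By induction on depth, every matrix element is obtained from the leading term by finitely many operations of $U$. Thus an intertwiner is determined by its leading term, and is regular if that term is a Laurent polynomial.

Let $\mu,\mu'$ be both dominant or both generic, and let $W$ be a tensor product of modules $V^\pm$. A vector $h\in W$ of weight $\mu-\mu'$ is the leading term of an intertwiner $V(\mu)\to V(\mu')\otimes W$ if and only if
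$$e_i^{(\mu',\alpha_i)+1}h=0\quad\text{for all }i\tag{2.2}$$
in the dominant case [DJO]. There is no condition in the generic case.

The next lemma is the $q$-KZ equation [FR], in a form close to [ABRR].

**Lemma 2.1.** *Let $\Phi:X\to X'\otimes V^s$ be a weight preserving intertwiner, with $X,X'$ sums of irreducible highest weight modules. Let $w\in X$ be a highest weight vector of weight $\mu$. Then*
$$\theta\Phi\theta^{-1}w=\Theta D\,\Phi w,\qquad Dv^s_a=q^{C(\mu-s\varepsilon_a)-C(\mu)}v_a^s.$$

*Proof.* Since $C(\gamma-\alpha_i)=C(\gamma)-2(\gamma,\alpha_i)$, the vector $D\Phi w$ is killed by $e_i\otimes1+t_i^{-1}\otimes e_i$. So both sides are killed by all $\Delta(e_i)$. They agree modulo $\sum f_iX'$, hence they are equal. ∎

Let $h$ be the leading term of a composition
$$V(\mu)\to V(\mu-\varepsilon_a)\otimes V^+_{z_2}\to V(\mu'')\otimes V^s_{z_1}\otimes V^+_{z_2}.$$
The highest weight component of the second map commutes with the $f_i$. Lemma 2.1 therefore gives
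$$\Theta Dh=u_ah,\qquad u_j=q^{2-2(\mu+\rho,\varepsilon_j)},\tag{2.3}$$
with $D$ acting on the last factor. Note that $Dy=q^{-2(\mu+\rho,\delta)}yD$.

Up to powers of $z_1$, only the following weight spaces of $V^s\otimes V^+$ have rank $n>1$ over $\mathbb C[y^{\pm1}]$. In each case we give a basis $w_j$, $j\in J$.

* **(I)** $s=-$, weight $0$. Here $n=N$, $J=\mathbb Z$ and $w_j=v_j^-\otimes v_j^+$.
* **(II)** $s=+$, weight $\varepsilon_a+\varepsilon_b$ with $a\not\equiv b$. Here $n=2$, $J=\{a,b\}+N\mathbb Z$ and $w_j=v^+_{a+b-j}\otimes v_j^+$.

Let $\tau$ send each $w_j$ to the preceding basis vector, so that $\tau^n=y$. Define
$$\phi_+(y)=\exp\sum_{r>0}\frac{q^r-q^{-r}}{\xi^r-\xi^{-r}}\frac{y^r}{r},$$
and define $\phi_-$ by either of the equivalent identities
$$\phi_+(y/\xi)\phi_-(y)=\frac1{1-y/q},\qquad\phi_+(\xi y)\phi_-(y)=\frac1{1-qy}.\tag{2.4}$$
For $|q|<1$ we have $\phi_+(y)=(\xi qy;\xi^2)_\infty/(\xi y/q;\xi^2)_\infty$. In these bases, the $R$-matrix of the vector representation [FR] and its crossing transform read
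$$\Theta=\varrho_s(y)\frac{1-\tau/x}{1-x\tau},\qquad\varrho_+=\frac{\phi_+(qy/\xi)}{\phi_+(\xi y/q)},\qquad\varrho_-=\frac{\phi_+(y/q)}{\phi_+(qy)}.\tag{2.5}$$

### 2.3 Properties of $\Phi(z),\Psi(z)$ at level one

Let $|m\rangle\in V(\Lambda_m)$ be the highest weight vector. The intertwiners $\Phi^s(z):F\to F\otimes V_z^s$ and $\Psi^s(z):V^s_z\otimes F\to F$ are normalized by
$$\Phi^+|m\rangle=|m-1\rangle\otimes v^+_m+\cdots,\qquad\Psi^+(v^+_{m+1}\otimes|m\rangle)=|m+1\rangle,$$
and by symmetry for $s=-$. We write $\Phi^s=\sum_{a\in\mathbb Z}\Phi^s_a\otimes v^s_a$ and $\Psi^s_a=\Psi^s(v^s_a\otimes\cdot)$.

Suppose that $A(z_1)B(z_2)$ is a specified series in $1+y\mathbb C[[y]]$ times a regular series. We call the first factor the *contraction* and denote the second by $:\!AB\!:$. With three factors, colons mean division by all three contractions. We call $A,B$ *mutually local* if $:\!BA\!:$ is a monomial times $:\!AB\!:$.

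Suppose $A$ is mutually local with $B$ and with $B'$, and $:\!BB'\!:$ is regular. Then $:\!ABB'\!:$ and $:\!BB'A\!:$ agree up to a monomial. The powers of the variable of $A$ in their matrix elements are therefore bounded on both sides, so both series are regular. This proves the following rule.

**(W)** $A$ is mutually local with every specialization of $:\!BB'\!:$. Contractions and monomials multiply.

**Proposition 2.2.**

**(a1)** *The contractions are $\phi_{ss'}(\eta y)$ for $\Phi^s\Phi^{s'}$, $\ \phi_{ss'}(y/\eta)$ for $\Psi^s\Psi^{s'}$, and $\phi_{-ss'}(y)$ for $\Phi^s\Psi^{s'}$ and $\Psi^{s'}\Phi^s$. On $V(\Lambda_m)$ the leading terms are as follows.*

| product | leading term |
|---|---|
| $:\!\Phi^+\Phi^+\!:$ | $v^+_{m-1}\otimes v^+_m+x\,v^+_m\otimes v^+_{m-1}$ |
| $:\!\Phi^-\Phi^+\!:$ | $\sum_{j=0}^{N-1}x^jv^-_{m-j}\otimes v^+_{m-j}$ |
| $:\!\Psi^+\Psi^+\!:$ | $v^+_{m+2}\otimes v^+_{m+1}\mapsto1,\quad v^+_{m+1}\otimes v^+_{m+2}\mapsto x^{-1}$ |
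| $:\!\Psi^-\Psi^+\!:$ | $v^-_{m+1+j}\otimes v^+_{m+1+j}\mapsto x^{-j}\quad(0\le j<N)$ |
| $:\!\Phi^+\Psi^+\!:$ | $v_a^+\mapsto v_a^+\quad(m<a\le m+N)$ |
| $:\!\Phi^+\Psi^-\!:$ | $v^-_m\mapsto v^+_{m-1},\quad v^-_{m-1}\mapsto v^+_m$ |

**(a2)** *We have $:\!\Psi^{s'}(z_2)\Phi^s(z_1)\!:\;=y^{-\delta_{ss'}}:\!\Phi^s(z_1)\Psi^{s'}(z_2)\!:$. Moreover there is a rational isomorphism $\check R:V^s_{z_1}\otimes V^{s'}_{z_2}\to V^{s'}_{z_2}\otimes V^s_{z_1}$ such that*
$$\check R:\!\Phi^s(z_1)\Phi^{s'}(z_2)\!:\ \propto\ :\!\Phi^{s'}(z_2)\Phi^s(z_1)\!:,\qquad :\!\Psi^{s'}(z_2)\Psi^s(z_1)\!:\check R\ \propto\ :\!\Psi^s(z_1)\Psi^{s'}(z_2)\!:,$$
*with nonzero rational factors independent of $m$.*

**(a3)** *The products $:\!\Phi^{-s}\Phi^s\!:$ at $y=\xi^{-1}$ and $:\!\Psi^{-s}\Psi^s\!:$ at $y=\xi$ equal their leading terms tensored with the identity. On $V^s\otimes V(\Lambda_m)$,*
$$:\!\Phi^s(qz)\Psi^s(z)\!:\;=q^{sm-1/2}\sigma_{V^s,F},\qquad:\!\Phi^s(z/q)\Psi^s(z)\!:\;=q^{1/2-sm}\sigma_{F,V^s}^{-1}.$$

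These formulas are known in other conventions; see [DO], and [M] for the factorization of $L$-operators. We derive them in ours.

*Proof.* A leading term is invariant under $e_i,f_i$ whenever both highest weights are orthogonal to $\alpha_i$. Together with its weight, this fixes it up to a scalar series. In the table, the term passing through the intermediate highest weight vector has coefficient 1.

For $\Phi^s\Phi^+$ the leading term is $g(y)(1-x^ny)(1-x\tau)^{-1}w_m$ with $g(0)=1$. Equation (2.3) becomes
$$(1-x^ny)g(y)=\varrho_s(y)(1-x^{-n}y)g(y/\eta^2),$$
whose solution is $g(y)=\phi_s(\eta y)$.

Comparing leading terms gives, for $u\in V(\Lambda_m)$,
$$\Psi^-\sigma_{F,V^-}(u\otimes v_a^-)=q^{m+1/2}x^{a-m}\Phi^+_au,\qquad\sigma_{V^+,F}\sum_ax^av_a^+\otimes\Psi^-_au\ \propto\ \Phi^+u.\tag{2.6}$$
Hence, with factors independent of $a$,
$$\Psi^-_a|m\rangle\propto x^aq^{-(\Lambda_m,\varepsilon_a)}\Phi^+_a|m\rangle,\qquad\langle m|\Phi_a^+\propto x^aq^{-(\Lambda_m,\varepsilon_a)}\langle m|\Psi^-_a.$$
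The displayed coefficient is multiplied by $\eta$ under $a\mapsto a+N$. So replacing either factor $\Phi^s$ by $\Psi^{-s}$ replaces $y$ by $y/\eta$ in the contraction. This proves (a1).

For $\check R$ take $\sigma_{V^s,V^{s'}}$ without its scalar factor. It commutes with $U$ and with the shift of all indices by 1, which gives the assertions about $\check R$. In each remaining identity the two sides have the same leading term. ∎

## 3. Coset-type construction

### 3.1 The operators $\psi_i^\pm(z)$

Let $M$ be a highest weight module of level $k\in\mathbb C$, and let $X_l=M\otimes F^{\otimes l}$. Put
$$p^*=q^{2(k+N)},\qquad p=q^{2(k+l+N)},$$
and choose $\beta$ with $\beta^l=q^lp^*$. Let $m_i$ be the charge of the $i$-th copy of $F$, and set $K_i=x^{m_{i+1}-m_i}$ for $i\in\mathbb Z/l$.

**The case $l\ge2$.** As in [JMO], consider on $F\otimes F$ the operator
$$Z^s(z)=(1\otimes\Psi^s(z))(\Phi^s(z)\otimes1)=\sum_nZ^s_nz^{-n}.$$
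Its coefficient $Z_n^s$ commutes with $U$ and has weight $n\delta$. Let $\sigma_i$ be the braiding of the $i$-th and $(i+1)$-st copies of $F$, and put
$$\pi=\sigma_{F,M}\sigma_{M,F}\,\sigma_1\cdots\sigma_{l-1}.$$
Let $Z_1^s(z)$ be $Z^s(z)$ acting on the first two copies. For $i\in\mathbb Z$ define
$$Z^s_{i+1}(qz)=\pi Z^s_i(z)\pi^{-1}.$$

Braiding an intertwiner of weight $n\delta$ past a level one module multiplies it by $q^{-n}$. Hence for $1\le i<l$, the series $Z_i^s(z)$ is $Z^s(z)$ acting on the copies $i,i+1$. The braid $\pi^l$ is the full twist, which by (2.1) is a scalar multiple of $\theta_{X_l}^{-1}$. Therefore $Z^s_{i+l}(q^lz)=Z^s_i(pz)$, and
$$\psi^s_i(z)=Z^s_i(\beta^{-i}z)$$
depends only on $i$ modulo $l$.

**The case $l=1$.** Assume $p,p^*\ne1$. On $M\otimes V(\Lambda_m)$ we use the invariant vector
$$\iota^+=\sum_{j=0}^{N-1}x^jv^+_{m+j}\otimes v^-_{m+j}\in V^+_{\xi u}\otimes V^-_u$$
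and its symmetric counterpart $\iota^-$. The double braiding with $M$ multiplies the spectral parameter by $q^{2k}$. So we can define
$$T^s(u)=\big(1\otimes:\!\Psi^s(p^*u/\xi)\Psi^{-s}(u)\!:\big)\big(\sigma_{V^s,M}\sigma_{M,V^s}\otimes1\otimes1\big)(1\otimes\iota^s\otimes1).\tag{3.1}$$
Set $\psi_0^s=\kappa^{-1/2}T^s$, where $\kappa=q^3(1-1/p)(1-1/p^*)$.

Below, Kronecker symbols of nodes are taken modulo $l$, and $\delta_\pm=\delta_{i,j\pm1}$.

**Proposition 3.1.** *For all $l\ge1$ the operators $\psi_i^s(z)$ commute with $U$ and have the following properties.*

**(b1)** *The contraction of $\psi^s_i(z_1)\psi^{s'}_j(z_2)$ is*
$$\big(\phi_{ss'}(\eta y)\phi_{ss'}(y/\eta)\big)^{\delta_{ij}}\,\phi_{-ss'}(\beta y)^{\delta_+}\,\phi_{-ss'}(y/\beta)^{\delta_-}.$$

**(b2)** *We have*
$$:\!\psi_j^{s'}(z_2)\psi_i^s(z_1)\!:\;=\;:\!\psi^s_i(z_1)\psi^{s'}_j(z_2)\!:\times\begin{cases}(\beta y)^{-\delta_+}(y/\beta)^{-\delta_-}&(s'=s),\\ y^{-2\delta_{ij}}&(s'=-s).\end{cases}$$

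**(b3)** $:\!\psi_i^+(z)\psi_i^-(\xi^{\mp1}z)\!:\;=\xi^{\mp1}[N]K_i^{\pm1}$.

Section 4 contains the proof.

### 3.2 Toroidal generators

We use the presentation of [FJMM, §2], with their $q$ replaced by $x$ and their $q^c$ equal to $\xi$. Set
$$d=-1/\beta,\qquad q_1=d/x,\qquad q_2=x^2,\qquad q_3=1/(dx),$$
so that $q_1^l=1/p$ and $q_3^l=p^*$. Put
$$a_{ij}=2\delta_{ij}-\delta_+-\delta_-,\qquad a_{ij}(n)=[n]\big((x^n+x^{-n})\delta_{ij}-d^{-n}\delta_+-d^n\delta_-\big),$$
$$g_{ij}(z,w)=(z-q_2w)^{\delta_{ij}}(z-q_3w)^{\delta_+}(z-q_1w)^{\delta_-},\qquad c_{ij}=(-1)^{\delta_{ij}}(-d)^{\delta_+-\delta_-}.$$

The algebra $\mathcal E_l$ is generated by $K_i^{\pm1}$, $H_{i,n}$ $(n\ne0)$ and the coefficients of $E_i^\pm(z)$. The $K_i$ commute with each other and with the $H_{j,n}$, and
$$K_iE^\pm_j(z)K_i^{-1}=x^{\pm a_{ij}}E^\pm_j(z),\qquad[H_{i,n},H_{j,n'}]=\delta_{n+n',0}\frac{a_{ij}(n)[Nn]}n,$$
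$$[H_{i,n},E^\pm_j(z)]=\pm\frac{a_{ij}(n)}n\xi^{(n\mp|n|)/2}z^nE^\pm_j(z),$$
$$[E^+_i(z),E^-_j(w)]=\frac{\delta_{ij}}{x-x^{-1}}\big(\delta(\xi w/z)K_i^+(z)-\delta(\xi z/w)K^-_i(w)\big),$$
$$c_{ij}g_{ij}(z,w)E_i^+(z)E_j^+(w)=g_{ji}(w,z)E^+_j(w)E^+_i(z),$$
$$c_{ji}g_{ji}(w,z)E_i^-(z)E_j^-(w)=g_{ij}(z,w)E^-_j(w)E^-_i(z).$$
Here $K_i^\pm(z)=K_i^{\pm1}\exp\big(\pm(x-x^{-1})\sum_{n>0}H_{i,\pm n}z^{\mp n}\big)$. For $i\ne j$ and $b=1-a_{ij}$ there are also the Serre relations
$$\mathop{\rm Sym}_{z_1,\dots,z_b}\sum_{r=0}^b\frac{(-1)^r}{[r]![b-r]!}E^\pm_i(z_1)\cdots E^\pm_i(z_r)E^\pm_j(w)E^\pm_i(z_{r+1})\cdots E^\pm_i(z_b)=0.$$

Let $\mathcal B=\mathbb C[H_{i,-n}\mid n>0]$ be the Fock module of the $H_{i,n}$.

**Theorem 3.2.** *Let $M$ be any highest weight module, with $p,p^*\neq1$ if $l=1$. The formulas*
$$E^+_i(z)=\exp\Big(\sum_{n>0}\frac{H_{i,-n}z^n}{[Nn]}\Big)\exp\Big(-\sum_{n>0}\frac{H_{i,n}(\xi z)^{-n}}{[Nn]}\Big)\otimes\psi_i^+(z),$$
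$$E^-_i(z)=\exp\Big(-\sum_{n>0}\frac{H_{i,-n}(\xi z)^n}{[Nn]}\Big)\exp\Big(\sum_{n>0}\frac{H_{i,n}z^{-n}}{[Nn]}\Big)\otimes\psi_i^-(z)$$
*define an action of $\mathcal E_l$ on $\mathcal B\otimes M\otimes F^{\otimes l}$ which commutes with $U$.*

*Proof.* The relations with $K_i$ and $H_{i,n}$ are immediate. Multiply (b1) by the contraction of the exponentials and use (2.4). For $E_i^+E_j^+$ the result is
$$\Big(\frac{1-y}{1-q_2y}\Big)^{\delta_{ij}}(1-q_3y)^{-\delta_+}(1-q_1y)^{-\delta_-}.$$
For $E_i^-E_j^-$ it is the same with $(q_1,q_2,q_3)$ replaced by $(q_3^{-1},q_2^{-1},q_1^{-1})$. For opposite signs it is $\big((1-\xi y)(1-y/\xi)\big)^{-\delta_{ij}}$. Now (b2) gives the exchange relations. It also shows that $E_i^+E_j^-$ and $E_j^-E_i^+$ are expansions of one rational function, whose residues are given by (b3).

It remains to prove the Serre relations. Let $l\ge2$. The $\delta$-coefficient of $\Lambda_m$ is $-m^2/2N+O(m)$, while powers of $E^\pm_{i,n}$ change degree and charges linearly. So each $E^\pm_{i,n}$ is locally nilpotent.

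On a weight module with locally nilpotent Chevalley generators, the Serre relations follow from the other defining relations [KMPY, Appendix B]. Apply this to $E^\pm_{i,0}$ and $E^\pm_{j,\pm n}$. It shows that the constant term in $z_1,\dots,z_b$ of the Serre expression vanishes. As in [N1], commuting with $H_{i,r}$ shows that this remains true after multiplication by any product of power sums $z_1^r+\dots+z_b^r$, $r\ne0$. These products span the symmetric Laurent polynomials. ∎

**Theorem 3.3.** *Let $\lambda$ be dominant or generic, and let $X_l=V(\lambda)\otimes F^{\otimes l}$. In the decomposition*
$$\mathcal B\otimes X_l=\bigoplus_{\nu\bmod\delta}V(\nu)\otimes\big(\mathcal B\otimes\Omega_\nu(X_l)\big),$$
*every $\mathcal E_l$-module $\mathcal B\otimes\Omega_\nu(X_l)$ which occurs is irreducible. Those belonging to distinct $\nu$ of the same charge are not isomorphic.*

This is proved in Section 5.

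The *closure* of a space $S$ of operators consists of the operators which, on each finite dimensional subspace, agree with some element of $S$. Equivalently, they are killed by every finite sum of matrix elements that kills $S$. A subspace stable under $S$ is stable under its closure. By the density theorem, Theorem 3.3 says that the commutant of $U$ and the total charge is the closure of the algebra generated by $\mathcal E_l$ and the total charge.

### 3.3 Examples

**The DVA.** Take $N=2$, $l=1$, $|q|<1$ and $r=k+3$. Then $V^-\cong V^+$ and $V(\Lambda_{m+1})\cong V(\Lambda_{m-1})$, with shifts of weights orthogonal to the roots. So (3.1) shows that $T^-$ is a nonzero constant times $T^+$ in each charge. Proposition 3.1 gives
$$f(y)\psi_0^+(z_1)\psi_0^-(z_2)-f(1/y)\psi_0^-(z_2)\psi_0^+(z_1)=\frac{\delta(x^2y)-\delta(y/x^2)}{x-x^{-1}},$$
$$f(y)=\frac{\phi_+(qy)\phi_+(y/q)}{\phi_+(\beta y)\phi_+(y/\beta)},\qquad\beta=q^{2r-1}.$$
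This $f$ is the function in (1.1). Hence a multiple of $\psi_0^+$ satisfies (1.1), and we recover the theorem of [JS].

**Level–rank duality.** Take $M=\mathbb C$ and $l\ge2$. The nodes $1,\dots,l-1$ give an action of $U_x(\widehat{\mathfrak{sl}}_l)$ of level $N$ on $\mathcal B'\otimes\Omega_\mu(F^{\otimes l})$, where $\mathcal B'$ is the Fock space of these nodes.

Frenkel's theorem ([F]; see [N2, Appendix A]) decomposes the Fock space of $Nl$ charged fermions as $\bigoplus_\mu V(\mu)\otimes V(\mu^t)\otimes\mathrm{Heis}$. Here $V(\mu^t)$ is an integrable $\widehat{\mathfrak{sl}}_l$-module of level $N$, and $\mu\mapsto\mu^t$ is injective in each charge. Characters are undeformed [T], so $\mathcal B'\otimes\Omega_\mu(F^{\otimes l})$ has the character of $V(\mu^t)$. It is therefore isomorphic to $V(\mu^t)$. For $l=2$ the density theorem gives the following.

**Lemma 3.4.** *The operators $\sigma_{F,F}^{\pm1}$ lie in the closure of the algebra generated by the $Z_n^\pm$ and the charge projections.*

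For general good $\lambda$, the irreducible module of Theorem 3.3 thus restricts as
$$\mathcal B\otimes\Omega_\nu(X_l)\cong\bigoplus_\mu\mathrm{Heis}\otimes V(\mu^t)\otimes\Omega_\nu\big(V(\lambda)\otimes V(\mu)\big).$$
This is the $q$-analog of (1.2).

## 4. Proof of Proposition 3.1

### 4.1 The case $l\ge2$, $i=j$

Conjugating by $\pi$, we may work on $F\otimes F$. We have $Z^sZ^{s'}=(1\otimes\Psi^s\Psi^{s'})(\Phi^s\Phi^{s'}\otimes1)$, so (a1) gives (b1).

By (a2), the two sides of (b2) are proportional, with a factor independent of the charges. We find this factor by pairing the leading terms in the table. For $s=s'=+$ and $m_1=m_2+2$, the pairing is $[2]$ in both orders. For $s'=-s$ and $m_1=m_2$, it is $y[N]$ in one order and $y^{-1}[N]$ in the other. This proves (b2).

At $y=\xi^{\mp1}$, property (a3) shows that $:\!Z^+Z^-\!:$ is a scalar for fixed charges. The same pairing gives the value $\xi^{\mp1}[N]x^{\pm(m_2-m_1)}$. This proves (b3).

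### 4.2 The case $l\ge2$, $i\ne j$

Let $l\ge3$. After conjugation by a power of $\pi$, two nonadjacent operators act on disjoint tensor factors, so they commute. An adjacent pair becomes $Z_2^s,Z_1^{s'}$. These share one factor, on which they act by $\Phi^s$ and $\Psi^{s'}$. Then (a1) and (a2) give (b1) and (b2).

For $l=2$ we fuse two currents, as in [FJMM]. Work on $X_3$, and let primes denote the operators of $X_2$, extended by the identity. Then $\pi=\pi'\sigma_2$. By (a3) and naturality of the braiding,
$$:\!Z^s_2(z/q)Z^s_1(z)\!:\;=q^{1/2-sm_2}\,\sigma_2^{-1}Z_1^s(z)\sigma_2.$$
Conjugation by $\pi$ gives
$$Z'^{\,s}_2(w)=q^{sm_3-1/2}:\!Z^s_3(w/q)Z^s_2(w)\!:.$$
Apply (W) to this product and to $Z_1^{s'}(z)=Z^{s'}_4(z/q^3p^*)$, which preserves $m_3$. The two adjacent pairs have ratios of arguments $w/z$ and $q^2p^*w/z$. Since $Z'^{\,s'}_1(z)=Z'^{\,s'}_3(z/q^2p^*)$, these give exactly the two factors required for $l=2$.

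### 4.3 The case $l=1$

Let $\Phi^s$ act on the second factor of $X_1=M\otimes F$. By (W), $\Phi^{s'}(z)$ and $T^s(u)$ are mutually local. The contraction of $\Phi^{s'}(z)T^s(u)$ is
$$\phi_{-ss'}(p^*u/\xi z)\,\phi_{ss'}(u/z),\tag{4.1}$$
and in the opposite order the arguments are inverted. The ratio of $:\!T\Phi\!:$ to $:\!\Phi T\!:$ is $x\xi z/p^*u$ for $s'=s$, and $z/xu$ for $s'=-s$. The powers of $x$ come from the dependence of $\iota^s$ on the charge.

Put $\widetilde\Phi^s=\theta\Phi^s\theta^{-1}$. The same statements hold for $\widetilde\Phi^{s'}$ with $u$ replaced by $pu$.

**Lemma 4.1.** $\ :\!\Phi^s(z)T^s(\eta z/p)\!:\;=(1-1/p^*)\,\widetilde\Phi^s(z)$.

*Proof.* For Verma modules, both sides are Laurent polynomials in the $q^{(\lambda,\varepsilon_a)}$. So we may assume that $M$ is a generic Verma module. Take $s=+$, and let $w\in M\otimes V(\Lambda_m)$ be a highest weight vector of weight $\nu$.

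By (2.4) and (a3), the left side equals
$$(1-1/p^*)\,q^{m-3/2}\,\sigma_{V^+,X_1}\,\sigma_{M,V^+}\sum_{a\in\mathbb Z}x^{a-m}\,1\otimes v^+_a\otimes\Psi_a^-.$$
Since $\iota^+$ is invariant,
$$(\sigma_{M,V^+}\otimes1)(1\otimes\iota^+)=(1\otimes\sigma_{M,V^-}^{-1})(\iota^+\otimes1).$$
We also have $v_a^-\otimes w=q^{-(\nu,\varepsilon_a)}\sigma_{X_1,V^-}(w\otimes v_a^-)$. Hence by (2.6), the operator to the right of $\sigma_{V^+,X_1}$ sends $w$ to
$$\sum_aq^{2a-m+1/2-(\nu,\varepsilon_a)}\,v^+_a\otimes\Phi^+_aw.$$
Applying $q^{m-3/2}\sigma_{V^+,X_1}$, we get
$$\Theta\sum_aq^{2a+1-2(\nu,\varepsilon_a)}\Phi^+_aw\otimes v^+_a=\Theta D\Phi^+w.$$
By Lemma 2.1 this is $\widetilde\Phi^+w$. Both sides of the lemma are intertwiners, so the proof is complete. ∎

The series $:\!\Phi^{-s}(z_1)\Phi^s(z_2)T^s(u)\!:$ is regular. Setting $u=\eta z_2/p$, we see that $\Phi^{-s}(z_1)\widetilde\Phi^s(z_2)$ has the contraction
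$$\chi(y)=\phi_-(\eta y)\,\phi_+(y/q)\,\phi_-(\eta y/p).\tag{4.2}$$
At $y=1/\xi$, formulas (a3), (4.1) and (2.4) give
$$:\!\Phi^{-s}(\xi z)\widetilde\Phi^s(z)\!:\;=(1-q^{-2})\,T^s(\eta z/p)\otimes h_0,\tag{4.3}$$
where $h_0$ is the invariant vector in (a3). Rule (W), applied to (4.3) and $T^{s'}$, yields the contraction (b1) with $\beta=qp^*$. For both signs it yields the monomial $y^{-2}$, which is (b2).

For (b3), consider $:\!\Phi^{-s}(z_1)\widetilde\Phi^s(z_2)T^{-s}(v)\!:$. Move $T^{-s}$ to the middle, set $v=\eta z_1/p$, and use Lemma 4.1. By (2.4) the result is
$$(1-1/p^*)\frac{x\eta}y\,(1-y/\xi)(1-\xi y/p):\!\widetilde\Phi^{-s}(z_1)\widetilde\Phi^s(z_2)\!:.$$
Put $y=1/\xi$ and compare with (4.3). We obtain $:\!T^s(u)T^{-s}(\xi u)\!:\;=\kappa\xi[N]$. Together with (b2), this proves (b3). ∎

## 5. Proof of Theorem 3.3

We have
$$\det(a_{ij}(n))=[n]^lx^{nl}(1-p^{*n})(1-p^{-n})\ne0.$$
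Hence submodules have the form $\mathcal B\otimes W$, and homomorphisms have the form $1\otimes\varphi$. It suffices to study $\Omega_\nu(X_l)$ under the coefficients of the $\psi_i^\pm$ and the charge projections. These modules have finite dimensional graded pieces and degrees bounded above. So it is enough to consider graded submodules and homogeneous isomorphisms.

### 5.1 Paths

For $j\ge1$ let $\Pi_j$ be the set of good weights in $\lambda+j\Lambda_0+\sum\mathbb Z\varepsilon_a$, taken modulo $\delta$. We view it as a subset of $\mathbb Z^N$.

An *edge* $e$ of sign $s$ goes from $\mu$ to $\mu-s\varepsilon_a$. It carries an intertwiner $\Phi_e(z):V(\mu)\to V(\mu-s\varepsilon_a)\otimes V^s_z$. The reverse edge is denoted by $\bar e$. Each choice of $a\in\mathbb Z$ in its residue class gives a *label*
$$\big(s,\ q^{C(\mu-s\varepsilon_a)-C(\mu)}\big)=\big(s,\ q^{2-2s(\mu+\rho,\varepsilon_a)}\big).$$
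A label and either endpoint determine $a$.

**Lemma 5.1.**

(i) *The graph $\Pi_j$ is connected. By repeatedly changing the middle vertex of a subpath of length two, every closed path at $\mu$ can be turned into a product of closed paths of length two at $\mu$.*

(ii) *Two vertices of equal charge with the same outgoing labels coincide.*

*Proof.* (i) We use the $\ell^1$ distance. Every $\mu'\ne\mu$ has a neighbor closer to $\mu$. This is clear in the generic case. In the dominant case we may assume, by symmetry, that $\mu'-\mu$ has a positive coordinate. Choose a maximal coordinate $a$ followed cyclically by a smaller one. If all coordinates are equal, choose any $a$ with $(\mu',\alpha_a)>0$. Then $\mu'-\varepsilon_a$ is dominant.

On a closed path, take a vertex at maximal distance from $\mu$, and suppose this distance is at least 2. If its two neighbors on the path coincide, replace it by a neighbor of theirs which is closer to $\mu$. Otherwise replace it by the coordinatewise median of the two neighbors and $\mu$. The median is good, because coordinatewise maxima and minima preserve dominance. Each step lowers the sum of the distances.

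(ii) In the generic case, equal labels have equal $a$, and the claim follows. In the dominant case, consider the set $\{(\mu+\rho,\varepsilon_a)\mid a\in\mathbb Z\}$. It is a periodic proper subset of a coset of $\mathbb Z$, and the labels give the ends of its maximal intervals. This set and the charge determine $\mu$ modulo $\delta$. ∎

### 5.2 Irreducibility of the $q$-KZ equation

Fix the endpoints $\mu,\mu''$ and the signs of a path of length two. Let $\mathcal H$ be the $\mathbb C[y^{\pm1}]$-module of polynomial leading terms described by (2.2). Each path $P$ with these data has a leading term $h_P\in\mathcal H((y))$. By symmetry we may assume that the first edge has sign $+$. In the cases (I) and (II) put
$$Q=\frac{1-\tau/x}{1-x\tau}\,D.$$

**Lemma 5.2.**

(i) *The $h_P$ form a basis of $\mathcal H((y))$ over $\mathbb C((y))$.*

(ii) *No nonzero $\mathbb C[y^{\pm1}]$-linear form on $\mathcal H$ kills an $h_P$.*

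(iii) *In the cases (I) and (II), $\mathcal H\otimes\mathbb C(y)$ has no proper nonzero $Q$-stable subspace.*

(iv) *Every coordinate of a nonzero element of $\mathcal H$ in the basis $h_P$ is nonzero.*

*Proof.* Outside (I) and (II) the rank is one and there is nothing to prove.

Call $a\in J$ *admissible* if $\mu-\varepsilon_a$ is good. Paths correspond to admissible indices modulo $N$. The $u_j$ are distinct, and $u_j\ne q^2u_a$ for admissible $a$. By (2.3) and (2.5), $h_P$ is a scalar series times the eigenvector
$$k_a=w_a+\sum_{j<a}c_jw_j,\qquad Qk_a=u_ak_a.$$
We have $k_{a-N}=yk_a$.

(i) If $j$ is not admissible, then $(\mu,\alpha_j)=(\mu'',\alpha_j)=0$. So $e_j$ kills $\mathcal H$, which means $c_j=xc_{j+1}$ for its elements. The highest index of a nonzero element of $\mathcal H((y))$ is therefore admissible, and (i) follows.

(ii) Let $j'$ be the successor of $j$ in $J$. The eigenvalue equation reads
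$$(u_j-t)c_j=x(q^{-2}u_{j'}-t)c_{j'},\qquad t=u_a.$$
On a finite interval $I\subset J$ its solutions are the multiples of
$$c_j(t)=\prod_{i\in I,\,i<j}(u_i-t)\prod_{i\in I,\,i>j}x(q^{-2}u_i-t).$$
For $k_a$ the multiple is nonzero when $a\ge\min I$, since $c_{\min I}$ determines $c_a=1$.

Suppose a linear form kills $k_a$. After multiplication by a polynomial, it extends to the whole weight space. The coefficient of any power of $y$ is then a functional $b$, supported on some finite interval $I$, which kills all $k_{a+nN}$. The polynomial $\sum_jb(w_j)c_j(t)$ has infinitely many roots $u_{a+nN}$, so it is zero. Thus $b$ kills $k_{a'}$ for every admissible $a'$, and the form vanishes by (i).

(iii) In the $\mathbb C((y))$-span of a nonzero stable subspace, take a vector $k_a+\sum_b g_b(y)k_b$ with as few terms as possible, the indices being distinct modulo $N$. By minimality it is killed by $Q-u_a$. Since the $u_j$ are distinct, all $g_b$ vanish. So the span contains $k_a$, and by (ii) the subspace is everything.

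(iv) The vectors with a given coordinate equal to zero form a proper $Q$-stable subspace. ∎

In case (I), the relations $c_j=xc_{j+1}$ are the only conditions in (2.2), also after specializing $y$. So $\mathcal H$ is a direct summand of the weight space, with basis
$$b_a=\sum_{i=0}^{n_a-1}x^iw_{a-i}.\tag{5.1}$$
Here $a$ runs over admissible indices modulo $N$, and $a-n_a$ is the preceding admissible index.

### 5.3 Operators along paths

**Lemma 5.3.** *Let $j\ge1$. Suppose a nonzero $U$-submodule of $X_j$ is stable under the charge projections, the $Z_i^\pm$ with $1\le i<j$, and the $\Phi_a^\pm$ acting on the last factor. Then it equals $X_j$.*

*Proof.* We first show that $F$ is irreducible under the $\Phi^\pm_a$ and the charge projections. If $F'\subset F$ is stable, then $F'\otimes F$ is stable under $Z^\pm$, hence under $\sigma_{F,F}$ by Lemma 3.4. Take $0\ne u\in F'$ and any weight vector $u'\in F$. Pair the second factor of $\sigma_{F,F}(u\otimes u')$ with a weight covector which is nonzero on a component of $u$ of minimal weight. The result is a nonzero multiple of $u'$. Hence $F'=F$.

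By density, the given submodule is $X'\otimes F$ for a $U$-submodule $X'\subset X_{j-1}$. The $\Psi_a^s$ are nonzero and have distinct weights. So stability under $Z^\pm_{j-1}$ implies that $X'$ is stable under the $\Phi^\pm_a$ on its last factor. Induction reduces the claim to the irreducibility of $V(\lambda)$. ∎

Put $R_\mu=\Omega_\mu(X_j)$ for $\mu\in\Pi_j$. The operator $\Phi^s(z)$ on the last factor decomposes as
$$\Phi^s(z)=\sum_e\Phi_e(z)\otimes r_e(z),\tag{5.2}$$
where $r_e(z):R_\mu\to R_{\mu'}$ for $e:\mu\to\mu'$. For a path $P$, let $R(P)$ be the closure of the span of products of coefficients of the $r_e$ along $P$, composed with charge projections.

**Lemma 5.4.** *For $P$ of length two, $R(P)$ depends only on the endpoints. If $P$ is closed, $R(P)$ contains the identity.*

*Proof.* Let $\ell$ be a homogeneous finite sum of matrix elements, with fixed charges, which kills $R(P)$. Apply $\ell$ to $:\!\Phi^{s}\Phi^{s'}\!:$ and take the leading term. Up to a power of $z_1$, we get an element $g\in\mathcal H$. By (5.2), its coordinate along $h_{P'}$ is, up to a common factor, the value of $\ell$ on the product of the $r_e$ along $P'$.

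One coordinate vanishes, so $g=0$ by Lemma 5.2 (iv). By (a2) the same holds with the two signs interchanged. Thus $\ell$ kills every $R(P')$ with the given endpoints. If $P$ is closed, evaluation at $y=1/\xi$ gives $\ell(\mathrm{id})=0$ by (a3). ∎

### 5.4 The case $l=1$

Take $j=1$, and let $\mathcal H$ be the module of case (I) at $\nu$. Let $w\in R_\nu$ and $w^*\in R_\nu^*$ be homogeneous. Denote by $g(w^*,w)\in\mathcal H$ the corresponding leading term of $:\!\Phi^-\Phi^+\!:$, normalized to weight zero by a power of $z_1$. By (a3),
$$g(w^*,w)\big|_{y=1/\xi}=\langle w^*,w\rangle\,h_0.\tag{5.3}$$
By Lemma 2.1, (2.5) and (4.2), the corresponding leading term of $:\!\Phi^-\widetilde\Phi^+\!:$ is
$$\chi(y)^{-1}\,\Theta D\big(\phi_-(\eta y)g\big)=Q'g,\qquad Q'=(1-\xi y)Q.$$
By Lemma 4.1, this is a nonzero multiple of a specialization of the regular series $:\!\Phi^-\Phi^+T^+(u)\!:$. Expanding that series in $u$, we obtain a finite sum
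$$Q'g(w^*,w)=\sum_nf_n(y)\,g(w^*,T^+_nw),\qquad f_n\in\mathbb C[y^{\pm1}].\tag{5.4}$$
The $f_n$ come from the scalar contractions. They can be chosen in common for any finite set of pairs $(w^*,w)$ with the same difference of degrees.

Write $\mathcal H(c)$ for the fiber at $y=c$. Since $1-\xi y=1-(x\tau)^N$, the operator $Q'$ is polynomial. It induces maps $\mathcal H(c/p)\to\mathcal H(c)$, which are invertible for $c\ne\xi^{\pm1}$. For $c=1/\xi$ the map is nonzero. Indeed $Db_a=u_a\sum_i(\tau/x)^iw_a$, and this sum does not vanish at $\tau=1/x$.

**Irreducibility.** Let $W\subset R_\nu$ be a nonzero graded submodule. Let $\mathcal G\subset\mathcal H$ be the $\mathbb C[y^{\pm1}]$-span of the $g(w^*,w)$ with $w\in W$ and $w^*\in W^\perp$. Denote its image in $\mathcal H(c)$ by $\mathcal G(c)$.

By (5.3) and (5.4), we have $\mathcal G(1/\xi)=0$ and $Q'\mathcal G\subset\mathcal G$. Hence $\mathcal G(1/\xi p)$ is a proper subspace. Since $p^n\ne1,\xi^{-2}$ for $n\ge1$, induction shows that $\mathcal G(1/\xi p^n)$ is proper for all $n\ge1$. A submodule of full rank is proper in only finitely many fibers. So $\mathcal G$ does not have full rank, and $\mathcal G=0$ by Lemma 5.2 (iii).

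It follows that $W$ is stable under $R(P)$ for a closed path $P$ of length two at $\nu$. By Lemmas 5.1 (i) and 5.4, it is stable under $R(P)$ for all closed paths at $\nu$. Put $W_\mu=\sum_{P:\nu\to\mu}R(P)W$, so that $W_\nu=W$. Lemma 5.3, applied to $\bigoplus V(\mu)\otimes W_\mu$, gives $W=R_\nu$.

**Inequivalence.** Let $\varphi:R_\nu\to R_{\nu'}$ be a homogeneous isomorphism, where $\nu,\nu'$ have the same charge. Let $\mathcal G\subset\mathcal H_\nu\oplus\mathcal H_{\nu'}$ be spanned by the pairs
$$\big(g(w^*\varphi,w),\ g(w^*,\varphi w)\big).$$
It is stable under $Q'\oplus Q'$, and $\mathcal G(1/\xi)$ is the line through $(h_0,h_0)$. At $c=1/\xi$ the map $Q'\oplus Q'$ has rank at least two. The preceding argument therefore shows that $\mathcal G$ does not have full rank.

Both projections of $\mathcal G$ are nonzero. By Lemma 5.2 (iii), $\mathcal G\otimes\mathbb C(y)$ is the graph of an isomorphism commuting with $Q$. The eigenvalues of $Q$ on $\mathcal H((y))$ are the $u_a$ with $a$ admissible. So $\nu$ and $\nu'$ have the same labels of sign $+$. The same argument with $T^-$ treats the sign $-$. Lemma 5.1 (ii) now gives $\nu=\nu'$ modulo $\delta$.

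### 5.5 The case $l\ge2$

Let $\nu\ne\nu'$ have the same charge. We show that a nonzero submodule $W$ of $\Omega_\nu(X_l)\oplus\Omega_{\nu'}(X_l)$ contains one of the summands. This proves both assertions. If only one weight has the given charge, omit $\nu'$.

Take $j=l-1$. Put $L^\nu_\mu=\Omega_\nu(V(\mu)\otimes F)$ and $L_\mu=L_\mu^\nu\oplus L_\mu^{\nu'}$. Our space is $\bigoplus_\mu R_\mu\otimes L_\mu$, and by (5.2)
$$Z^s_{l-1}(z)=\sum_er_e(z)\otimes\psi_e(z),\qquad\psi_e(z)=(1\otimes\Psi^s(z))(\Phi_e(z)\otimes1).$$

**Step 1.** *Let $e$ be an edge of sign $s$ starting at $\mu$. The closed span of the coefficients of $\psi_{\bar e}(z_1)\psi_e(z_2)$ on $L_\mu$ contains the identity and the coefficients of $T^{-s}$, formed with $M=V(\mu)$.*

For $h\in\mathcal H$ let $\Phi_h$ be the intertwiner with leading term $h$, and put
$$B(h)=(1\otimes:\!\Psi^{-s}\Psi^s\!:)(\Phi_h\otimes1).$$
Then $\psi_{\bar e}\psi_e$ is a scalar series times $B(h_{\bar ee})$. If a homogeneous finite sum of matrix elements kills it, then by Lemma 5.2 (ii) it kills every $B(h)$.

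By (3.1), $T^{-s}$ is a specialization of some $B(h)$. At $y=\xi$, property (a3) shows that $B(b_a)$ is a nonzero constant times $\sum_{i<n_a}x^{2i}$ times the identity. This sum is nonzero, which proves Step 1.

In particular, the coefficients of $\psi_e$ have no common kernel. Since $\Pi_j$ is connected, all $L^\nu_\mu$ and $L_\mu^{\nu'}$ are nonzero.

**Step 2.** *We separate the labels.* Let $\mathfrak A$ be the closure of the algebra generated by the coefficients of the $\psi_i^\pm$ and the charge projections. By (2.1),
$$\theta':=\theta_{X_{l-1}}\otimes1=\theta_{X_l}\,\sigma_{l-1}\cdots\sigma_1\,\pi.$$
The operators $\theta_{X_l}$ and $\pi$ normalize $\mathfrak A$, and $\sigma_i^{\pm1}\in\mathfrak A$ by Lemma 3.4. So $\theta'$ normalizes $\mathfrak A$. By interpolation on finite sums of weight spaces, $\mathfrak A$ contains the eigencomponents of the coefficients of $Z^s_{l-1}$ under conjugation by $\theta'$.

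These eigenvalues are the labels. An eigencomponent kills $R_\mu\otimes L_\mu$ if $\mu$ has no edge with its label. Otherwise it acts there as a coefficient of $r_e$ tensored with a coefficient of $\psi_e$, and every such tensor product arises.

**Step 3.** *Some $W_\mu:=W\cap(R_\mu\otimes L_\mu)$ is nonzero.* Choose $0\ne w\in W$ with fixed charges and with as few components $w_\mu$ as possible. Suppose it has two components, at $\mu$ and $\mu'$. By Lemma 5.1 (ii), after interchanging them if necessary, $\mu$ has an edge $e$ whose labels do not occur at $\mu'$.

By Lemma 5.4 and Step 1, the operators of Step 2 along $e$ cannot all kill $w_\mu$. They all kill $w_{\mu'}$, and each of them sends distinct vertices to distinct vertices. We obtain a nonzero vector of $W$ with fewer components, a contradiction.

**Step 4.** By Step 2, $W_\mu$ is stable under tensor products of coefficients of $r_{\bar e}r_e$ and $\psi_{\bar e}\psi_e$. By Lemma 5.4 and Step 1, it is therefore stable under $1\otimes T^\pm$. Section 5.4 shows that $L_\mu^\nu$ and $L_\mu^{\nu'}$ are irreducible and inequivalent under $T^\pm$. Hence
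$$W_\mu=(W'_\mu\otimes L^\nu_\mu)\oplus(W''_\mu\otimes L_\mu^{\nu'}).$$

By Step 3 we may assume that some $W'_\mu$ is nonzero. Since $\psi_e$ is nonzero on $L^\nu_\mu$, the family $(W'_\mu)$ is stable under all $r_e$. It is also stable under the charge projections and under the $Z_i^\pm$ with $1\le i<l-1$. Lemma 5.3 gives $W'_\mu=R_\mu$ for all $\mu$. Thus $W\supset\Omega_\nu(X_l)$, and Theorem 3.3 is proved. ∎
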